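\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\height{\operatorname{ht}}
\def\gr{\operatorname{gr}}
\def\vol{\operatorname{vol}}
\def\ord{\operatorname{ord}}
\def\trdeg{\operatorname{trdeg}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\e{{\varepsilon}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\J{{\mathbf J}}
\def\R{{\mathcal R}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\aa{{\mathfrak a}}
\def\bb{{\mathfrak b}}

\begin{document}

\title[Mixed multiplicities and arbitrary sequences]{Mixed multiplicities of ideals\\ versus Samuel multiplicities of\\ arbitrary sequences}
\author{Claude}
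\date{Autonomous unpublished manuscript}

\begin{abstract}
Trung and Verma expressed mixed multiplicities of arbitrary ideals as Samuel multiplicities by means of superficial sequences. We treat arbitrary sequences. In any Noetherian local ring, every sequence of the right type yields a Samuel multiplicity which bounds the mixed multiplicity from above, and we characterize equality. In a quasi-unmixed ring we determine exactly which sequences satisfy the formula of Trung and Verma together with their small perturbations. As applications, we replace the hypothesis of an infinite residue field by a sharp bound on its size, and we prove a Bernstein theorem for power series.
\end{abstract}

\maketitle

\section*{Introduction}

We start with the definition of mixed multiplicities. Let $(A,\m)$ be a Noetherian local ring with residue field $k$, let $I$ be an $\m$-primary ideal, and let $J_1,\ldots,J_s$ be arbitrary ideals. Put
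$$J:=J_1\cdots J_s,\qquad \J^u:=J_1^{u_1}\cdots J_s^{u_s},\qquad d:=\dim A/(0:J^\infty),$$
and assume $d\ge1$. For large $u_0,u_1,\ldots,u_s$, the length of $I^{u_0}\J^u/I^{u_0+1}\J^u$ is a polynomial of degree $d-1$ [TV, Theorem 1.2]. Its leading form is
$$\sum_{|\a|=d-1}\frac{e_\a}{\a_0!\cdots\a_s!}\,u_0^{\a_0}\cdots u_s^{\a_s},$$
and the integers $e_\a=e_\a(I|J_1,\ldots,J_s)$ are the {\it mixed multiplicities}.

Fix $\a$, and set $m:=\a_1+\cdots+\a_s$ and $r:=\a_0+1=d-m$. Fix indices $\e_1,\ldots,\e_m$ among which each $i\ge1$ occurs $\a_i$ times. A {\it sequence of type $\a$} is a sequence $x=x_1,\ldots,x_m$ with $x_j\in J_{\e_j}$. We write $Q$ for the ideal it generates. For a finitely generated module $E$, let $e_r(I,E)$ be the Samuel multiplicity $e(I,E)$ if $\dim E=r$, zero if $\dim E<r$, and $\infty$ if $\dim E>r$. Trung and Verma [TV, Theorem 1.4 and Corollary 1.6] proved that
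\begin{equation}\tag{$*$}
e_\a(I|J_1,\ldots,J_s)=e_r\big(I,A/(Q:J^\infty)\big)
\end{equation}
if $x$ is a superficial sequence, in particular if $k$ is infinite and $x$ is general. Note that $(*)$ contains their positivity criterion: $e_\a>0$ if and only if $\dim A/(Q:J^\infty)=r$. This raises two problems.

\begin{itemize}
\item What remains true for an arbitrary sequence of type $\a$?
\item What is the exact hypothesis for $(*)$?
\end{itemize}

Two answers are classical. If the $J_i$ are $\m$-primary, a special sequence can only give too large a multiplicity. Equality is governed by joint reductions, by the theorem of Rees [Re] and its converse due to Swanson [Sw]. In Bernstein's theorem [Be], a special system can only have too few isolated zeros in the torus. For arbitrary ideals both errors occur at once.

As far as we know, only sufficient conditions for $(*)$ have been given in general, such as those of [Vi1], [Tr] and [TV]. Rees's theorem has been extended to ideals for which $V(J)$ is small [VDT], [ThV2]; see also [Vi2], [FJ2]. Swanson's converse requires ideals with a common radical [HS, Theorem 17.6.1]; a version for graded families is given in [FJ1]. The positivity of $e_\a$ alone is characterized in [CCLMZ] and [ThV1].

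To state our results, let $H_i(x)$ be the Koszul homology of the elements $x_jT_{\e_j}$ on the Rees algebra $\R:=A[J_1T_1,\ldots,J_sT_s]$. If $\mathbf 1_i$ denotes the $i$th unit vector, then
$$H_0(x)_u=\J^u\Big/\sum_{j=1}^m x_j\J^{u-\mathbf 1_{\e_j}}.$$
We call $x$ a {\it joint reduction} of $J_1,\ldots,J_s$ if this module vanishes for $u\gg0$. Let $\Lambda$ be the set of primes $P\not\supseteq J$ of the completion $\hat A$ with $\dim\hat A/P=d$. We consider three conditions.

\begin{itemize}
\item[(C1)] There are $n\ge1$ and $y_1,\ldots,y_r\in I^n$ such that $x,y$ is a joint reduction of $J_1,\ldots,J_s,I^n$ in $\hat A/P$ for all $P\in\Lambda$.
\item[(C2)] $x$ is a joint reduction in $A_\p$ for all primes $\p\supseteq J$ with $\dim A/\p\ge r$.
\item[(C3)] $x$ is a regular sequence in $A_\p$ for all primes $\p\supseteq Q$ with $\p\not\supseteq J$ and $\dim A/\p\ge r$.
\end{itemize}

Recall that $A$ is {\it quasi-unmixed} if $\hat A$ is equidimensional. In this case (C1) just asks for a joint reduction in $A$. The first problem has the following answer, with no hypothesis on the ring, the ideals or the sequence.\smallskip

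\noindent{\bf Theorem \ref{bound}.} {\it For every sequence $x$ of type $\a$ and $u\gg0$,
$$e_\a(I|J_1,\ldots,J_s)\le e_r\big(I,H_0(x)_u\big).$$
Equality holds if and only if $x$ satisfies {\rm (C1)} and $\dim H_1(x)_u<r$.}\smallskip

The modules $H_0(x)_u$ and $A/(Q:J^\infty)$ agree outside $V(J)$. Comparing them, we express the error in $(*)$ by three non-negative terms, one for each condition. They enter with different signs, so $(*)$ may hold by cancellation. We show that such a cancellation is always destroyed by a suitable small perturbation.\smallskip

\noindent{\bf Theorem \ref{main}.} {\it Conditions {\rm (C1)--(C3)} imply $(*)$. If $A$ is quasi-unmixed, they hold if and only if $(*)$ holds for all sequences of type $\a$ in some $\m$-adic neighbourhood of $x$.}\smallskip

Superficial sequences satisfy (C1)--(C3), but not conversely. So Theorem \ref{main} strictly contains [TV, Theorem 1.4]. We do not list the sequences that satisfy $(*)$ by accident. In a quasi-unmixed ring they form a nowhere dense set.

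Only (C1) restricts the classes of the $x_j$ modulo $\m J_{\e_j}$. This allows us to treat finite residue fields.\smallskip

\noindent{\bf Theorem \ref{finite}.} {\it If $|k|\ge\sum_{\b_0>\a_0}e_\b$, then some sequence of type $\a$ satisfies {\rm (C1)--(C3)}, and hence $(*)$.}\smallskip

For every finite field there is an example where this bound fails by one and no sequence satisfies $(*)$. For monomial ideals, our conditions become conditions on the faces of Newton polyhedra. This gives a Bernstein theorem for power series (Theorem \ref{Bernstein}).

The use of Koszul complexes on multigraded algebras in this subject goes back to Kirby and Rees [KR]; see also [ThV1], [KKV]. Our main tool is an interpretation of their Euler characteristic as the Samuel multiplicity of a generic deformation of $A/(Q:J^\infty)$, in the spirit of dynamic intersections [Fu, Chapter 11]. It also yields a quantitative form of Swanson's theorem (Proposition \ref{valuation}).

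Section 1 studies this Euler characteristic. Section 2 contains the proofs of the above theorems, and Section 3 is devoted to mixed volumes and Bernstein's theorem.

\section{Joint reductions of arbitrary ideals}

In this section the ideal $I$ plays no role, and $m$ and $d$ are unrestricted. Choose generators $f_{i1},f_{i2},\ldots$ of each $J_i$. The multigraded scheme $X:=\Proj\R$ is proper over $A$. It is covered by the spectra of the rings
$$B_f:=A[J_1/f_1,\ldots,J_s/f_s]\subseteq A[1/(f_1\cdots f_s)],$$
where $f_i$ runs through the generators of $J_i$. A finitely generated graded $\R$-module vanishes in degrees $u\gg0$ if and only if it vanishes on these charts.

The irreducible components of $X$ are the corresponding schemes for the rings $A/P$, where $P\not\supseteq J$ is a minimal prime. They are birational over $A/P$. Hence, if $\eta\in X$ lies over $\p$, the dimension inequality [Ma, Theorem 15.5] gives
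\begin{equation}\label{dim}
\dim\O_{X,\eta}+\trdeg_{k(\p)}k(\eta)+\dim A/\p\le d.
\end{equation}

An element $g\in J_i$ defines a section of a line bundle on $X$, with local equation $g/f_i$. When we say that $g$ vanishes at a point of $X$, we refer to this section. Let $Z(x)\subseteq X$ be the common zero scheme of $x_1,\ldots,x_m$, and let $N(x)$ be its image in $\Spec A$. Then $N(x)$ is the closed set of primes $\p$ such that $x$ is not a joint reduction in $A_\p$. It is contained in $\Supp H_0(x)_u$ for all $u$, with equality for $u\gg0$. If $\p\not\supseteq J$, then $(H_i(x)_u)_\p=H_i(x;A_\p)$ for $u\gg0$. In particular, $N(x)$ agrees with $V(Q)$ outside $V(J)$.

Introduce variables $t=(t_{jl})$, one for each $j$ and each generator of $J_{\e_j}$, and let $\nu$ be their number. Put
$$\tilde x_j:=x_j+\sum_l t_{jl}f_{\e_jl},\qquad G:=A[t]/\big((\tilde x):J^\infty\big),\qquad G':=G_{(\m,t)}.$$

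\begin{Lemma}\label{deform}
For $u\gg0$ and all $i$ we have $H_i(x)_u\cong H_i(t;\J^uG)$. Moreover, $N(x)=\Supp_A G/(t)G$.
\end{Lemma}

\begin{proof}
In $B_f[t]$, the element $\tilde x_j/f_{\e_j}$ is the sum of one variable $t_{jl}$ and a polynomial in the other variables with first index $j$. So these $m$ elements form a regular sequence, and the quotient is a polynomial ring over $B_f$ in $\nu-m$ variables. The element $f_1\cdots f_s\in J$ is a non-zerodivisor on this quotient.

Write $\tilde xT$ for the sequence of the $\tilde x_jT_{\e_j}$, and put $M:=\R[t]/(\tilde xT)$. It follows that for $u\gg0$ the Koszul complex $K(\tilde xT;\R[t])_u$ resolves $M_u$, and that $M_u$ has no $J$-torsion. The surjection $M_u\to\J^uG$ becomes bijective after inverting any element of $J$. Hence it is bijective.

Since $t$ is regular on $\R[t]$, the homology of $K(\tilde xT,t;\R[t])_u$ is $H_\bullet(x)_u$. By the above it is also $H_\bullet(t;\J^uG)$. The last assertion follows because $\J^uG$ is a faithful $G$-module.
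\end{proof}

In particular, all $H_i(x)_u$ with $u\gg0$ are supported on $N(x)$. If $N(x)\subseteq\{\m\}$, we may therefore define
$$\chi(x):=\sum_i(-1)^i\ell\big(H_i(x)_u\big)\qquad(u\gg0).$$
If $\p$ is minimal in $N(x)$, we write $\chi_\p(x)$ for this number computed over $A_\p$.

\begin{Proposition}\label{chi}
Assume that $N(x)\subseteq\{\m\}$, and let $u\gg0$.\par
{\rm (a)} We have $\chi(x)=e_\nu((t),G')$. Moreover, $0\le\chi(x)\le\ell(H_0(x)_u)$, and the second inequality is an equality if and only if $H_1(x)_u=0$.\par
{\rm (b)} Let $\mathcal P$ be the set of minimal primes $P$ of $\hat A$ such that $x$ is not a joint reduction in $\hat A/P$. Then $\dim\hat A/P\le m$ for all $P\in\mathcal P$, and $\chi(x)>0$ if and only if $\dim\hat A/P=m$ for some $P\in\mathcal P$.
\end{Proposition}

\begin{proof}
(a) By Lemma \ref{deform}, $G'/(t)G'$ has finite length, so $\dim G'\le\nu$. Put $E:=\J^uG'$. By Serre's theorems [BH, Section 4.7], the Euler characteristic of $K(t;E)$ equals $e_\nu((t),E)$. It is at most $\ell(E/(t)E)$, with equality if and only if $H_1(t;E)=0$. Finally, $e_\nu((t),E)=e_\nu((t),G')$ because $E$ contains a non-zerodivisor of $G'$.

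(b) We may assume that $A$ is complete. No minimal prime of $G$ contains $J$, and $G[1/(f_1\cdots f_s)]$ is a polynomial ring in $\nu-m$ variables over $A[1/(f_1\cdots f_s)]$. So the minimal primes of $G$ correspond to the minimal primes $P\not\supseteq J$ of $A$.

The quotient of $G$ belonging to $P$ is the ring $G$ constructed from $A/P$. It has the form $(A/P)[t]/\mathfrak P$, where $\mathfrak P$ contracts to zero in $A/P$ and has height $m$. By Lemma \ref{deform}, $\mathfrak P\subseteq(\m,t)$ if and only if $P\in\mathcal P$. Since $A/P$ is universally catenary, the corresponding component of $\Spec G'$ then has dimension $\dim A/P+\nu-m$. It remains to note that $\dim G'\le\nu$, with equality if and only if $\chi(x)>0$.
\end{proof}

Localizations of quasi-unmixed rings are quasi-unmixed [Ma, Theorem 31.6]. So we obtain the following consequence.

\begin{Corollary}\label{purity}
Let $A$ be quasi-unmixed and let $\p$ be minimal in $N(x)$. Then $\height\p\le m$, and $\chi_\p(x)>0$ if and only if $\height\p=m$. In particular, $x$ is a joint reduction if it is one locally at all primes of height at most $m$.
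\end{Corollary}

The positivity of $\chi(x)$ can be made quantitative. Let $v:A\to[0,\infty]$ be a valuation with $v(\m)>0$. Put $\aa_c:=\{g\in A\mid v(g)\ge c\}$ and
$$\vol(v):=\liminf_{c\to\infty}\ m!\,\ell(A/\aa_c)/c^m.$$

\begin{Proposition}\label{valuation}
Assume that $N(x)\subseteq\{\m\}$ and that $v(J)$ and all $v(x_j)$ are finite. Then
$$\chi(x)\ge\vol(v)\prod_{j=1}^m\big(v(x_j)-v(J_{\e_j})\big),$$
where the right side is read as zero if one of the differences is zero.
\end{Proposition}

\begin{proof}
We may assume that all differences are positive. Choose rational numbers $\delta_j$ with $0<\delta_j\le v(x_j)-v(J_{\e_j})$, and number the generators so that $v(f_{i1})=v(J_i)$. Let $K$ be the fraction field of $A/v^{-1}(\infty)$, and let $t'$ consist of the $t_{jl}$ with $l>1$. Extend $v$ to $K[t']$ by giving $t_{jl}$ the value $\delta_j$ and each polynomial the least value of its terms. The substitution
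$$t_{j1}\mapsto-\Big(x_j+\sum_{l>1}t_{jl}f_{\e_jl}\Big)\Big/f_{\e_j1}$$
defines a homomorphism $G\to K[t']$. It induces a valuation on $G'$ with $v(t_{jl})\ge\delta_j$ for all $j,l$. Let $\bb_c\subseteq G'$ be the ideal of elements of value at least $c$.

Choose $L>0$ such that all $L/\delta_j$ are integers. Then $\bb_{nL}$ contains the $n$th power of the ideal generated by the $t_{jl}^{L/\delta_j}$. For $c=nL\to\infty$, Proposition \ref{chi}(a) gives
$$\ell(G'/\bb_c)\le\big(\chi(x)+o(1)\big)\frac{c^\nu}{\nu!\prod_{j,l}\delta_j}.$$
On the other hand, the image of $A[t']$ in $G'/\bb_c$ is the direct sum of the modules $A/\aa_{c-v(\mu)}$, where $\mu$ runs through the monomials in $t'$. Comparing the sum of their lengths with an integral, we get for every $V<\vol(v)$
$$\ell(G'/\bb_c)\ge\big(V+o(1)\big)\frac{c^\nu}{\nu!\prod_{j,\,l>1}\delta_j}.$$
Hence $\chi(x)\ge V\delta_1\cdots\delta_m$, which implies the assertion.
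\end{proof}

\noindent{\bf Remark.} Let $J_1,\ldots,J_d$ be $\m$-primary, and let $x_j\in J_j$ form a system of parameters. Comparing the Koszul complexes on $\R\subseteq A[T_1,\ldots,T_d]$ gives $\chi(x)=e(Q,A)-e(J_1,\ldots,J_d)$, where the last term is the classical mixed multiplicity. Thus Proposition \ref{chi} contains the theorems of Rees and Swanson for $\m$-primary ideals, and Proposition \ref{valuation} refines them to
$$e(Q,A)-e(J_1,\ldots,J_d)\ge\vol(v)\prod_{j=1}^d\big(v(x_j)-v(J_j)\big).$$
The constant is optimal. Take $A=k[[a,b]]$, $J_1=J_2=\m$, $x=(a,a+b^n)$ with $n\ge2$, and the monomial valuation with $v(a)=c>n$, $v(b)=1$. The two sides are $n-1$ and $(n-1)(c-1)/c$.

\section{Mixed multiplicities of ideals}

We return to the notation of the introduction, so $m+r=d$. We first give a geometric form of (C1).

Let $X':=\Proj\R[IT_0]$ be the scheme of Section 1 for the ideals $I,J_1,\ldots,J_s$. It agrees with $X$ outside the closed fibre. Let $Z'(x)\subseteq X'$ be the zero scheme of $x$, and let $W(x)$ be the image of its closed fibre in $\Proj\gr_I(A)$. This is a closed set.

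\begin{Lemma}\label{geometric}
If $\dim W(x)<r$, then {\rm (C1)} holds and $\dim N(x)\le r$. If $A$ is quasi-unmixed, {\rm (C1)} is equivalent to $\dim W(x)<r$.
\end{Lemma}

\begin{proof}
Let $y_1,\ldots,y_r\in I^n$. Then $x,y$ is a joint reduction in $A$ if and only if the classes of the $y_i$ in $I^n/I^{n+1}$ have no common zero on $W(x)$. Such $n$ and $y$ exist if and only if $\dim W(x)<r$. In that case $N(x)\cap V(y)\subseteq\{\m\}$, because $I$ is the unit ideal at all other primes. Hence $\dim N(x)\le r$.

If $A$ is quasi-unmixed, $\Lambda$ consists of all minimal primes of $\hat A$ which do not contain $J$. Then (C1) says that $x,y$ is a joint reduction in $A$.
\end{proof}

If $\dim N(x)\le r$, we denote by $N_r(x)$ the finite set of primes $\p\in N(x)$ with $\dim A/\p=r$. These are minimal in $N(x)$.

\begin{Lemma}\label{identity}
Let $y_1,\ldots,y_r\in I^n$ satisfy $N(x)\cap V(y)\subseteq\{\m\}$. Regard $x,y$ as a sequence for the ideals $J_1,\ldots,J_s,I^n$. Then $N(x,y)\subseteq\{\m\}$ and
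$$\sum_{\p\in N_r(x)}\chi_\p(x)\,e((y),A/\p)=n^re_\a+\chi(x,y).$$
\end{Lemma}

\begin{proof}
The definition gives $e_\a(I^n|J_1,\ldots,J_s)=n^re_\a$, so we may assume $n=1$. Consider the Koszul complexes of the elements $x_jT_{\e_j}$ and $y_iT_0$ on the terms of the exact sequence
$$0\longrightarrow\R[IT_0]\longrightarrow\R[T_0]\longrightarrow\bigoplus_{u_0,u}\J^u/I^{u_0}\J^u\longrightarrow0$$
in a degree $(u_0,u)\gg0$.

The middle complex is $K(y;A)\otimes K(xT;\R)_u$. Its homology has finite length, and its Euler characteristic is $\sum_i(-1)^ie_r((y),H_i(x)_u)$. By the associativity formula, this is the left side of the asserted equation.

The terms of the right complex have finite length. So its Euler characteristic is the $(r,\a_1,\ldots,\a_s)$-difference of the function $\ell(\J^u/I^{u_0}\J^u)$. This is the $\a$-difference of $\ell(I^{u_0-1}\J^u/I^{u_0}\J^u)$, which is $e_\a$.

Hence the left complex also has homology of finite length. Its Euler characteristic is $\chi(x,y)$, and the conclusion follows by additivity.
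\end{proof}

\begin{Proposition}\label{gain}
Assume that $\dim N(x)\le r$, and put
$$\gamma_1:=\sum_{\p\in N_r(x)}\chi_\p(x)\,e(I,A/\p)-e_\a.$$
Then $\gamma_1\ge0$, and $\gamma_1=0$ if and only if {\rm (C1)} holds.
\end{Proposition}

\begin{proof}
The sequence $x,y$ of Lemma \ref{identity} has $d$ elements. By Proposition \ref{chi}, $\chi(x,y)\ge0$, with equality if and only if $x,y$ is a joint reduction in $\hat A/P$ for all $P\in\Lambda$.

Let $\aa$ be an ideal with $V(\aa)=N(x)\cup\{\m\}$. Since $\dim\gr_I(A/\aa)\le r$, there are $n\ge1$ and $y_1,\ldots,y_r\in I^n$ which generate a reduction of $I^n$ modulo $\aa$. Then $e((y),A/\p)=n^re(I,A/\p)$ for $\p\in N_r(x)$, and Lemma \ref{identity} gives
$$n^r\gamma_1=\chi(x,y).$$
So $\gamma_1\ge0$, and $\gamma_1=0$ implies (C1).

Conversely, let $y$ be as in (C1). By Nakayama's lemma we may change the $y_i$ by elements of the $\m$-primary ideal $\m I^n$. By prime avoidance we may thus assume that $N(x)\cap V(y)\subseteq\{\m\}$. Then $\chi(x,y)=0$. Since $e((y),A/\p)\ge n^re(I,A/\p)$, Lemma \ref{identity} gives $\gamma_1\le0$.
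\end{proof}

\begin{Theorem}\label{bound}
For every sequence $x$ of type $\a$ and $u\gg0$,
$$e_\a(I|J_1,\ldots,J_s)\le e_r\big(I,H_0(x)_u\big).$$
Equality holds if and only if $x$ satisfies {\rm (C1)} and $\dim H_1(x)_u<r$.
\end{Theorem}

\begin{proof}
Assume first that $\dim N(x)>r$, so that the right side is infinite. Let $\p$ be minimal in $N(x)$ with $\dim A/\p>r$. Then $\dim(A/(0:J^\infty))_\p<m$, so $\chi_\p(x)=0$ by Proposition \ref{chi}(b). By part (a), $(H_1(x)_u)_\p\ne0$. Hence $\dim H_1(x)_u>r$, and the theorem holds in this case.

Now let $\dim N(x)\le r$. The associativity formula and Proposition \ref{chi}(a) give
$$e_r(I,H_0(x)_u)=\sum_{\p\in N_r(x)}\ell\big((H_0(x)_u)_\p\big)\,e(I,A/\p)\ge e_\a+\gamma_1,$$
with equality if and only if $\dim H_1(x)_u<r$. We conclude by Proposition \ref{gain}.
\end{proof}

We can now compute the error in $(*)$.

\begin{Proposition}\label{error}
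Assume that $\dim N(x)\le r$. Then
$$e_r\big(I,A/(Q:J^\infty)\big)=e_\a+\gamma_1-\gamma_2+\gamma_3,$$
where $\gamma_1$ is as above and
\begin{align*}
\gamma_2&:=\sum_{\p\in N_r(x),\ \p\supseteq J}\chi_\p(x)\,e(I,A/\p),\\
\gamma_3&:=\sum_{\p\in N_r(x),\ \p\not\supseteq J}\big(\ell(A_\p/QA_\p)-\chi_\p(x)\big)\,e(I,A/\p).
\end{align*}
These numbers are non-negative. We have $\gamma_3=0$ if and only if {\rm (C3)} holds. Condition {\rm (C2)} implies $\gamma_2=0$, and the converse holds if $A$ is quasi-unmixed.
\end{Proposition}

\begin{proof}
The minimal primes of $Q:J^\infty$ are the minimal primes of $Q$ which do not contain $J$. So the equation is the associativity formula. The non-negativity and the claim on $\gamma_3$ follow from Proposition \ref{chi}(a).

Condition (C2) says that the sum defining $\gamma_2$ is empty. If $A$ is quasi-unmixed, it is catenary and equidimensional of dimension $d$. Then every $\p\in N_r(x)$ has height $m$, and $\chi_\p(x)>0$ by Corollary \ref{purity}.
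\end{proof}

\begin{Corollary}\label{sided}
{\rm (a)} Assume {\rm (C2)}. Then $e_r(I,A/(Q:J^\infty))\ge e_\a$, with equality if and only if {\rm (C1)} and {\rm (C3)} hold.\par
{\rm (b)} Assume {\rm (C1)} and {\rm (C3)}, and let $A$ be quasi-unmixed. Then $e_r(I,A/(Q:J^\infty))\le e_\a$, with equality if and only if {\rm (C2)} holds.
\end{Corollary}

\begin{proof}
(a) If $\dim A/(Q:J^\infty)>r$, the left side is infinite. In this case (C3) fails, because $Q$ lies in a prime $\p\not\supseteq J$ with $\dim A/\p>r$, and such a prime has height less than $m$. Otherwise $\dim N(x)\le r$ by (C2), and we apply Propositions \ref{gain} and \ref{error}.

(b) By Lemma \ref{geometric}, $\dim N(x)\le r$. So the same propositions apply.
\end{proof}

To rule out cancellation we shall perturb $x$. For an ideal $\bb$, we write $x'\equiv x\ (\bb)$ if $x'_j-x_j\in\bb J_{\e_j}$ for all $j$. The congruences modulo the powers of $\m$ define the $\m$-adic topology on the sequences of type $\a$.

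Note that (C2) means $\dim H_0(x)_u/JH_0(x)_u<r$ for $u\gg0$. Similarly, (C3) means that $H_1(x;A)$ modulo its $J$-torsion has dimension less than $r$. So both conditions are unaffected by passing to $\hat A$ or to $A[z]_{\m A[z]}$.

\begin{Lemma}\label{perturb}
{\rm (a)} Condition {\rm (C1)} is preserved if $x'\equiv x\ (\m)$, and {\rm (C2)} is preserved if $x'\equiv x\ (J)$.\par
{\rm (b)} For every $x$ and $n$, some $x'\equiv x\ (\m^nJ)$ satisfies {\rm (C3)}.\par
{\rm (c)} For every $x$ and $n$, some $x'\equiv x\ (\m^n)$ satisfies {\rm (C2)} and {\rm (C3)}.\par
{\rm (d)} If $A$ is quasi-unmixed, the sequences satisfying both {\rm (C2)} and {\rm (C3)} form an open set.
\end{Lemma}

\begin{proof}
(a) The module $H_0(x)_u/\bb H_0(x)_u$ depends only on the class of $x$ modulo $\bb$. We apply this to $x,y$ with $\bb=\m$, using Nakayama's lemma, and to $x$ with $\bb=J$.

(b) By prime avoidance, choose successively $x'_j\in x_j+\m^nJJ_{\e_j}$ outside all associated primes of $(x'_1,\ldots,x'_{j-1})$ which do not contain $\m J$.

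(c) By (a) and (b) it suffices to achieve (C2). Let $D_0\subseteq X$ be the preimage of $V(J)\setminus\{\m\}$. We choose the $x'_j$ successively so that $x'_j$ vanishes at no generic point of $D_{j-1}:=D_0\cap Z(x'_1,\ldots,x'_{j-1})$.

To see that this is possible, take $a\in\m$ outside the primes lying below these finitely many points. The powers of $a$ have distinct non-zero images in the residue field of each such point $\eta$. So if $g,h\in J_{\e_j}$ do not both vanish at $\eta$, then $g+a^ch$ vanishes at $\eta$ for at most one $c$. Moreover, some $h\in J_{\e_j}$ does not vanish at $\eta$. Starting with $g=x_j$ and using exponents $c\ge n$, we can therefore treat the points one at a time.

Since $D_0$ contains no generic point of $X$, we get $\dim\O_{X,\eta}\ge m+1$ for all $\eta\in D_m$. By (\ref{dim}), $\dim A/\p<r$ for every prime $\p$ in the image of $D_m$. This is (C2).

(d) We may assume that $A$ is complete. Then the union $Y$ of $V(J)$ and the non-Cohen-Macaulay locus is closed. Since $\height\p=d-\dim A/\p$ for all $\p$, conditions (C2) and (C3) together are equivalent to
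$$\dim N(x)\le r\quad\text{and}\quad\dim(N(x)\cap Y)\le r-1.$$
So it suffices to show that the condition $\dim(N(x)\cap V(\bb))\le c$ is open for every ideal $\bb$ and $c\ge0$.

Assume that it holds for $x$. Fix $u\gg0$ and $z_1,\ldots,z_c\in\m$ such that $E(x):=H_0(x)_u\otimes A/(\bb,z)$ is killed by some power $\m^n$. If $x'\equiv x\ (\m^{n+1})$, then $E(x')/\m^{n+1}E(x')=E(x)$. Hence $\m^nE(x')=0$ by Nakayama's lemma. Since $N(x')\subseteq\Supp H_0(x')_u$, the condition holds for $x'$.
\end{proof}

\begin{Theorem}\label{main}
Conditions {\rm (C1)--(C3)} imply $(*)$. If $A$ is quasi-unmixed, they hold if and only if $(*)$ holds for all sequences of type $\a$ in some $\m$-adic neighbourhood of $x$.
\end{Theorem}

\begin{proof}
The first statement follows from Corollary \ref{sided}(a). Let $A$ be quasi-unmixed. By Lemma \ref{perturb}(a) and (d), the three conditions together define an open set. This gives one implication.

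Conversely, assume that $(*)$ holds for all $x'\equiv x\ (\m^n)$, where $n\ge1$. Choose such an $x'$ satisfying (C2). By Corollary \ref{sided}(a) it satisfies (C1). Hence so does $x$.

Next choose $x''\equiv x\ (\m^nJ)$ satisfying (C3). It also satisfies (C1) and $(*)$. By Corollary \ref{sided}(b) it satisfies (C2). Hence so does $x$.

Finally, Corollary \ref{sided}(a), applied to $x$ itself, gives (C3).
\end{proof}

If $A$ is quasi-unmixed, (C2) and (C3) define a dense open set, on which $(*)$ is equivalent to (C1). So the sequences which satisfy $(*)$ but not (C1)--(C3) are nowhere dense.

We now recover [TV, Theorem 1.4]. There, $x$ is called superficial if the classes of the $x_jT_{\e_j}$ form a filter-regular sequence in $\R[IT_0]/IJ\R[IT_0]$.

\begin{Corollary}
A superficial sequence satisfies {\rm (C1)--(C3)}, and hence $(*)$.
\end{Corollary}

\begin{proof}
On $X'$, the ideal $IJ$ is locally generated by a non-zerodivisor $h$. At each point $\eta\in Z'(x)$ where $h$ vanishes, $h$ and the local equations of $x$ form a regular sequence. So $\dim\O_{X',\eta}\ge m+1$. Applying (\ref{dim}) to $X'$, we get (C2), and we see that the closed fibre of $Z'(x)$ has dimension less than $r$. Thus (C1) holds by Lemma \ref{geometric}.

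Permuting the regular sequence, we see that the local equations of $x$ are regular at the points of the closed fibre of $Z'(x)$. Every point of $Z'(x)$ specializes to such a point, so (C3) follows.
\end{proof}

\noindent{\bf Examples.} Let $A=k[[a,b]]$, $I=\m$, $s=1$ and $\a=(0,1)$.

(1) Let $J=(a^2,ab^2,b^5)$ and $x=a^2$. Both sides of $(*)$ equal $2$, and (C2) is vacuous. So (C1)--(C3) hold. But $x$ is not superficial, since it vanishes on the exceptional curve of $X'$ given by the weights $v(a)=3$, $v(b)=1$.

(2) Let $J=a\m$ and $x=a^2b$. Then $e_\a=1$ and $Q:J^\infty=(b)$, so $(*)$ holds. Here $\gamma_1=\gamma_2=1$, and (C1) and (C2) both fail. For the perturbations $ab(a+b^n)$, the right side of $(*)$ is $2$. So the neighbourhood cannot be omitted from Theorem \ref{main}.\smallskip

We turn to finite residue fields. A related bound for principal reductions in dimension one is given in [FO].

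\begin{Theorem}\label{finite}
If $|k|\ge\sum_{\b_0>\a_0}e_\b$, then some sequence of type $\a$ satisfies {\rm (C1)--(C3)}, and hence $(*)$.
\end{Theorem}

\begin{proof}
The ring $A':=A[z]_{\m A[z]}$ has an infinite residue field and the same mixed multiplicities as $A$. Let $F$ be the closed fibre of the scheme $X'$ formed over $A'$, and put $J_0:=I$.

An integral subscheme $V\subseteq F$ has multidegrees $\deg_\b V\ge0$ for $|\b|=\dim V$, and their sum is a positive integer. If $g\in J_iA'$ does not vanish identically on $V$, the components $V'$ of its zero set on $V$ have dimension $\dim V-1$, and
\begin{equation}\label{cut}
\sum_{V'}\deg_\b V'\le\deg_{\b+\mathbf 1_i}V.
\end{equation}

Start with the $(d-1)$-dimensional components $V$ of $F$. They satisfy $\sum_V\deg_\b V\le e_\b$. Cut them successively by $r$ elements $y_i\in IA'$, each vanishing identically on none of the current varieties. By (\ref{cut}), we obtain varieties of dimension $m-1$ whose multidegrees add up to at most $\sum_{\b_0\ge r}e_\b\le|k|$. This total does not increase under further cuts. So from now on there are at most $|k|$ varieties at each step.

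The elements of $J_i\subseteq A$ which vanish on a given variety define a proper subspace of $J_i/\m J_i$. A $k$-vector space is not covered by a finite family of at most $|k|$ proper subspaces. Hence we may continue to cut by elements $x_1,\ldots,x_m$ of $A$ forming a sequence of type $\a$. After that no variety is left.

Let $P$ belong to the set $\Lambda$ of $A'$. By the dimension formula [Ma, Theorem 15.6], the closed fibre of the scheme $X'$ formed over $\widehat{A'}/P$ is a closed subset of $F$ of pure dimension $d-1$. So $x,y$ have no common zero on it, and $x$ satisfies (C1) over $A'$.

By Lemma \ref{perturb}(a) and (c), we may perturb $x$ in $A$ so that (C2) and (C3) hold as well. Then $(*)$ holds over $A'$, hence over $A$. By Corollary \ref{sided}(a), (C1) holds over $A$.
\end{proof}

\noindent{\bf Example.} Let $|k|=q$ and
$$A=k[[a,b,c]]/(a^qb-ab^q),\quad I=\m,\quad J_1=(a,b,c^2),\quad\a=(0,1).$$
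The sum in Theorem \ref{finite} is $e_{(1,0)}=q+1$. The scheme $\Spec A$ is a union of $q+1$ planes, and $J_1$ has order one on each of them. So $e_\a=q+1$. Every $x\in J_1$ is congruent modulo $\m^2$ to a $k$-linear form in $a,b$. Hence it has order at least two on one of the planes, and the right side of $(*)$ is at least $q+2$. Thus no element satisfies $(*)$.

\section{Mixed volumes and Bernstein's theorem}

Let $k$ be an algebraically closed field, $A=k[[z_1,\ldots,z_d]]$ and $I=\m$. Let $J_1,\ldots,J_m$ be non-zero monomial ideals, where $r=d-m\ge1$. Let $P_j\subset\RR^d$ be the convex hull of the vertices of the Newton polyhedron of $J_j$. Let $\Delta$ be the convex hull of the unit vectors, and $\Delta_0$ the convex hull of $\Delta$ and the origin. We normalize mixed volumes as in [TV], so that $MV_d(\Delta_0,\ldots,\Delta_0)=1$.

By a theorem of Das, Monta\~no and Sivakumar [DMS, Theorem 6.1], the mixed multiplicity $e_{(r-1,1,\ldots,1)}(\m|J_1,\ldots,J_m)$ equals
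$$\mu:=MV_d(\Delta_0[r],P_1,\ldots,P_m)-MV_d(\Delta[r],P_1,\ldots,P_m),$$
where $[r]$ denotes $r$-fold repetition. Given power series $g_j\in J_j$, we ask when $\mu$ is the multiplicity of their zero scheme after the components in the coordinate hyperplanes are removed:
\begin{equation}\label{local}
e_r\big(\m,A/((g_1,\ldots,g_m):(z_1\cdots z_d)^\infty)\big)=\mu.
\end{equation}

For $0\ne w\in\NN^d$, let $w(J_j)$ be the least $w$-weight of a monomial of $J_j$. Let $g_j^w$ be the sum of the terms of $g_j$ of this weight; it may be zero. Put $A_w:=k[[z_i\mid w_i=0]]$, and let
$$V_w\subseteq\Spec A_w[z_i\mid w_i>0][1/(z_1\cdots z_d)]$$
be the zero scheme of $g_1^w,\ldots,g_m^w$. We define a map $\pi_w$ on $V_w$ as follows.
\begin{itemize}
\item If some $w_i$ is zero, $\pi_w$ is the projection to $\Spec A_w$. We identify the latter with $V(z_i\mid w_i>0)\subseteq\Spec A$.
\item If all $w_i$ are positive, $\pi_w$ maps to $\PP^{d-1}$. It keeps the coordinates of minimal weight and replaces the others by zero.
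\end{itemize}

\begin{Theorem}\label{Bernstein}
The following conditions are equivalent:\par
{\rm (a)} There is $n$ such that $(\ref{local})$ holds for all systems $g'$ with $g'_j-g_j\in\m^nJ_j$.\par
{\rm (b)} For every $w\ne0$, the closure of $\pi_w(V_w)$ has dimension less than $r$.
\end{Theorem}

\begin{proof}
Add the ideal $J_{m+1}:=(z_1\cdots z_d)$ and take $\a=(r-1,1,\ldots,1,0)$. Then $e_\a=\mu$, and (\ref{local}) is $(*)$. Since $A$ is Cohen-Macaulay, (C1) implies (C3) by Lemma \ref{geometric}. By that lemma and Theorem \ref{main}, (a) holds if and only if the closed sets $W(g)$ and $N(g)\cap V(J)$ have dimension less than $r$.

It therefore suffices to prove two claims. First, $W(g)$ is the union of the $\pi_w(V_w)$ with all $w_i>0$. Second, $N(g)\cap V(J)\setminus\{\m\}$ is the union of the remaining $\pi_w(V_w)$.

Let $\eta\in Z'(g)$ lie over a prime $\p\supseteq J$. Choose a discrete valuation ring of the fraction field of $A$ which dominates $\O_{X',\eta}$. Its completion gives a map $\varphi:A\to K[[\tau]]$ with $\ord\varphi(g_j)>\ord\varphi(J_j)$ for $j=1,\ldots,m$. Let $w_i$ be the order and $\xi_i$ the leading coefficient of $\varphi(z_i)$. Then $w\neq0$, and all $w_i$ are positive if and only if $\p=\m$.

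The residue map $A_w\to K$ and the $\xi_i$ define a $K$-point $\xi$ of the ambient scheme of $V_w$. The coefficient of $\tau^{w(J_j)}$ in $\varphi(g_j)$ is $g_j^w(\xi)$. Hence $\xi\in V_w$. If $\p\ne\m$, then $\pi_w(\xi)=\p$. If $\p=\m$, then $\pi_w(\xi)$ is the image of $\eta$ in $\PP^{d-1}$.

Conversely, a $K$-point $\xi$ of $V_w$ defines a map $A\to K[[\tau]]$ which extends $A_w\to K$ and sends $z_i$ to $\xi_i\tau^{w_i}$. It kills no monomial, so it lifts to a morphism $\Spec K[[\tau]]\to X'$. By the same computation, the closed point is mapped to a point of $Z'(g)$ with image $\pi_w(\xi)$. This proves both claims.
\end{proof}

Note that (b) imposes nothing on a positive weight $w$ whose minimum is attained only once. For the related problem of the intersection multiplicity of $d$ hypersurfaces at the origin, see [Mo].\smallskip

\noindent{\bf Remark.} Let $g_1,\ldots,g_{d-1}$ be homogeneous polynomials, and let $J_j$ be generated by the monomials of $g_j$. Then $r=1$, and the left side of (\ref{local}) counts the common zeros in the torus of $\PP^{d-1}$ with multiplicities. By [TV, Corollary 2.5], $\mu$ is the mixed volume of the dehomogenized Newton polytopes. Condition (b) says that there are finitely many such zeros, and that the system $g^w$ has no zero in the torus unless $w$ is a multiple of $(1,\ldots,1)$. This is Bernstein's non-degeneracy condition. So Theorem \ref{Bernstein} contains his count for non-degenerate systems in every characteristic.

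\end{document}
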